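\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[The regularity threshold for vanishing-viscosity limits]
{The exact regularity threshold for vanishing-viscosity limits in one-dimensional mechanical ergodic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

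\begin{abstract}
Consider the ergodic problem
\[
 \frac12|P+\phi^\ep_x|^2+F(x)-\ep\phi^\ep_{xx}=c(\ep)\quad\text{on }\T,
 \qquad \phi^\ep(0)=0.
\]
Liu, Tran, and Yu showed that $\lim_{\ep\to0}\phi^\ep$ can fail to exist for $F$ of any finite smoothness. We prove that the threshold is quasianalyticity. In every non-quasianalytic Denjoy--Carleman class with monotone weight, there is an $F$ for which $\phi^\ep$ accumulates at a whole arc of solutions of the inviscid problem. In every quasianalytic class with monotone weight, the limit exists for all $F$ and all $P$, with no condition on the maxima of $F$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The selection problem}
Let $F$ be a smooth function on $\T=\R/\Z$, and let $P\in\R$. For $\ep>0$, exactly one pair $(\phi^\ep,c(\ep))$ solves
\begin{equation}\label{eq:HJ}
 \frac12|P+\phi^\ep_x|^2+F(x)-\ep\phi^\ep_{xx}=c(\ep)\quad\text{on }\T,
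 \qquad \phi^\ep(0)=0.
\end{equation}
This pair depends continuously on $\ep>0$ and on $F\in C(\T)$. Put
\[
 V:=2(\max F-F),\qquad S:=\int_0^1\sqrt V\,dx,\qquad k:=\frac1{2\ep}.
\]
The Hopf--Cole transform $u=e^{-k(Px+\phi^\ep)}$ is a positive solution of
\begin{equation}\label{eq:Sch}
 u''=(k^2V-\lambda)u\qquad\text{on }\R,
\end{equation}
with $\lambda=\lambda(k):=2k^2(\max F-c(\ep))$ and $u(x+1)=e^{-kP}u(x)$.

The family $\{\phi^\ep\}$ is equi-Lipschitz. Its limit points as $\ep\to0$ are viscosity solutions of
\begin{equation}\label{eq:cell}
 |P+\phi'|^2=V+\bar c\quad\text{on }\T,\qquad\phi(0)=0,
\end{equation}
where $\bar c=0$ if $|P|\le S$, and $\int_0^1\sqrt{V+\bar c}\,dx=|P|$ otherwise; see \cite{Tran}. Since \eqref{eq:cell} may have many solutions, Jauslin, Kreiss, and Moser \cite{JKM} asked whether the whole family converges. Liu, Tran, and Yu \cite{LTY} showed that it need not. This leaves the following question.

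\begin{problem}\label{problem}
How much regularity of $F$ forces $\{\phi^\ep\}$ to converge in $C(\T)$ as $\ep\to0$?
\end{problem}

{\bf Motivation:} The function $v^\ep=P+\phi^\ep_x$ is the periodic solution with mean $P$ of the forced Burgers equation $vv_x-\ep v_{xx}=-F'$. Problem~\ref{problem} thus asks for which classes of forces viscosity singles out a physical steady state.

\medskip
{\bf Positive results:} Suppose that $P=0$ and that the maxima of $F$ are nondegenerate. The limit exists if one well of $V$ has a smaller harmonic ground-state energy than all the others. This is due to \cite{JKM}; see \cite{A,AIPS} for higher dimensions. Iturriaga and S\'anchez-Morgado \cite{ISM} allow a tie to be broken at any finite order in $\ep$. These results do not apply when the local energies agree to all orders.

\medskip
{\bf Negative results:} The potential in \cite[Theorem 1.2]{LTY} is of class $C^3$, and \cite[Remark 4.1]{LTY} reaches any finite order of smoothness. The construction was adapted to discounted equations in \cite{MNT}. It makes the difference of two local energies oscillate at a polynomial order in $\ep$, which cannot happen at smooth nondegenerate wells.

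\subsection{Settings and the main result}
Let $L=(L_j)_{j\ge1}$ be any sequence with $1\le L_1\le L_2\le\cdots$. The Denjoy--Carleman class $C^L(\T)$ consists of the $F\in C^\infty(\T)$ such that, for some $C>0$,
\[
 \|F^{(j)}\|_{L^\infty}\le(CjL_j)^j\qquad\text{for all }j\ge1.
\]
This covers the usual classes $C^{\{M_j\}}$ with $M_j/j!$ logarithmically convex. The class is \emph{quasianalytic} if no nonzero member vanishes to infinite order at a point. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H}, this happens exactly when
\begin{equation}\label{eq:QA}
 \sum_{j\ge1}\frac1{jL_j}=\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Let $L$ be as above.
\begin{itemize}
\item[(i)] Assume that \eqref{eq:QA} fails, and let $P=0$. There is $F\in C^L(\T)$ with exactly two maximum points, both nondegenerate, for which $\{\phi^\ep\}$ does not converge as $\ep\to0$. Moreover, every viscosity solution of \eqref{eq:cell} is a limit point.
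\item[(ii)] Assume that \eqref{eq:QA} holds. Then $\{\phi^\ep\}$ converges in $C(\T)$ as $\ep\to0$, for every $F\in C^L(\T)$ and every $P\in\R$.
\end{itemize}
\end{theorem}

In particular, there are counterexamples in $C^\infty$ and in every Gevrey class of order greater than one. For $L_j=(\log(j+e))^\theta$ with $\theta\ge0$, a counterexample exists if and only if $\theta>1$.

Part (i) is short. It rests on the sensitivity of a symmetric double well to small bumps, known from \cite{JMS,Simon}. As in \cite{LTY}, we let the two wells win in turn; compare also \cite{vER}.

Most of the paper concerns (ii), where tunneling terms of all exponential orders must be compared. We continue $k$ to complex values. Near the imaginary axis these terms have comparable sizes, and WKB expansions (see \cite{Olver}) detect all of them. The Phragm\'en--Lindel\"of principle carries the information back to real $k$, as in Ilyashenko's work on limit cycles \cite{Il}. The main point is to exclude nonzero quantities whose expansion vanishes. We do so by an iteration over scales, in the spirit of Bang's proof \cite{Bang} of the Denjoy--Carleman theorem.

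\subsection*{Notations}
The letters $C$ and $c$ denote large and small positive constants that may change from line to line. They never depend on the parameters $k,J,n,\rho$ used below. Powers and logarithms of $k$ are principal values.

\subsection*{Organization of the paper}
Section~\ref{sec:transfer} contains estimates for transfer matrices at complex $k$. In Section~\ref{sec:nonosc}, we deduce a nonoscillation lemma from them. Both parts of Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}; the proof of (i) can be read on its own.

\section{Local transfer matrices}\label{sec:transfer}
In this section and the next, we assume \eqref{eq:QA} and $0\not\equiv V\in C^L(\T)$. Then $V$ has finitely many zeros, each of finite even order. Let $2m_*$ be the largest order.

We first adjust $L$. Parseval's identity gives $\|V^{(j+q)}\|_{L^2}^2\le\|V^{(2j)}\|_{L^2}\|V^{(2q)}\|_{L^2}$. Hence, after replacing $L_j$ by $\max\{L_{2j},\log j,2\}$, we have
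\begin{equation}\label{eq:der}
 \|V^{(j+q)}\|_{L^\infty}\le C_q^{j}\,j!\,L_j^j\qquad(j\ge1,\ q\ge0).
\end{equation}
Condition \eqref{eq:QA} says that the sum of $1/L_n$ over the powers of two diverges, and it survives this replacement. Indeed, if the old sequence has $L_{2n}\le\log n$ for infinitely many such $n$, then each corresponding block $[\sqrt n,n]$ contributes at least $c$ to the new sum. Otherwise, the tail of the sum is only shifted.

Call $n$ \emph{good} if it is a power of two and $\log n\le L_n\le(\log n)^2$. The other powers of two contribute a finite sum, so
\begin{equation}\label{eq:good}
 \sum_{n\text{ good}}\frac1{L_n}=\infty.
\end{equation}

We study \eqref{eq:Sch} for complex $k$ and
\[
 \lambda=Ek^{2/(m_*+1)},\qquad E\in\D,
\]
where $\D$ is any fixed open disc centered at $0$. If $V$ vanishes to order $2m\ge0$ at $x$, the \emph{data} of a solution at $x$ are
\[
 \bigl(k^{\gamma/2}u(x),\,k^{-\gamma/2}u'(x)\bigr),\qquad\gamma=\frac1{m+1}.
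\]
Let $N$ be a common multiple of all these numbers $m+1$, and put
\[
 z:=k^{-1/N},\qquad\zeta:=z\log k.
\]
A \emph{half-well} is a compact interval on which $V$ vanishes at one endpoint and nowhere else. Its transfer matrix $T(k,E)$ maps the data at the left endpoint to the data at the right endpoint. Note that $\det T=1$.

\begin{lemma}\label{lem:T}
Let $I$ be a half-well and $s=\int_I\sqrt V\,dx$. There is $\alpha\in\R$ such that, with $X:=e^{-sk}k^{\alpha E}$, the following hold for $|k|\ge C$, uniformly in $E\in\D$.
\begin{itemize}
\item[(a)] If $\re k\ge0$, then $|XT|\le|k|^C$.

\item[(b)] Let $n$ be large and good, let $1/L_n\le\rho\le c$, and set
\[
 R=nL_n,\qquad H=n\rho^{m_*},\qquad W=n/\rho.
\]
There are holomorphic matrices $\tilde a^\pm(k,E)$, bounded by $C$ on the rectangle $|\re k|\le cW$, $R\le\im k\le2R$, such that
\[
 |XT-\tilde a^+-X^2\tilde a^-|\le e^{-cH}
\]
on the part of the rectangle where $0\le\re k\le cH$.

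\item[(c)] There are an integer $K$ and matrices $a_j^\pm(z,\zeta;E)$, $j\ge0$, which are homogeneous polynomials of degree $j$ in $(z,\zeta)$ and holomorphic in $E$, with the following properties. Put $r_j=j^{-1/N}L_{Kj}^{-K}$. Then $|a_0^\pm|\le C$, and $|a_j^\pm|\le1$ on the polydisc of radius $r_j$ for $j\ge1$. Moreover,
\begin{equation}\label{eq:expansion}
 \Bigl|XT-\sum_{j<J}(a_j^++X^2a_j^-)\Bigr|\le|k|^C\Bigl(\frac{|\zeta|}{r_J}\Bigr)^{cJ}
\end{equation}
whenever $J\ge K$, $|\zeta|\le r_J$, and $\frac\pi2-\frac1{10}\le\arg k\le\frac\pi2$.
\end{itemize}
\end{lemma}

In (b) we have $\log R\ll H\le W\le R$. The width $W$ grows as $\rho$ decreases, and this gain is what leads to the sharp condition \eqref{eq:QA}.

\begin{proof}
Reflecting $I$ interchanges the diagonal entries of $T$. We may therefore assume that $I=[0,b]$ with $b<1$, and that $V=x^{2m}v(x)$ with $m\ge1$ and $v>0$ on $I$. By \eqref{eq:der} and Taylor's formula, $|v^{(j)}|\le C^jj!L_j^j$ for $j\ge1$. Set $\alpha=1/(4\sqrt{v(0)})$ if $m_*=1$, and $\alpha=0$ otherwise.

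\step{Step 1: Rescaling and proof of (a).}
For $R$ comparable to $|k|$, put
\[
 h=R^{-1/(m+1)},\qquad x=hy,\qquad\kappa=k/R,\qquad\mu=\lambda h^2/\kappa.
\]
Then $\mu$ is bounded, and \eqref{eq:Sch} becomes
\[
 u''=\bigl(\kappa^2y^{2m}v(hy)-\kappa\mu\bigr)u,\qquad0\le y\le b/h.
\]
Let $\Phi(y)$ be the fundamental matrix for $(u,u')$ with $\Phi(0)$ the identity. Then
\begin{equation}\label{eq:TPhi}
 T=h^{-m/2}\diag(\kappa^{1/2},\kappa^{-1/2}h^m)\,\Phi(b/h)\,\diag(\kappa^{-\gamma/2},\kappa^{\gamma/2}).
\end{equation}
With $w_0=\kappa y^m\sqrt{v(hy)}$, the functions $U_\pm=u'\pm w_0u$ satisfy
\begin{equation}\label{eq:U}
 U_\pm'=\pm w_0U_\pm+\frac{\pm w_0'-\kappa\mu}{2w_0}(U_+-U_-).
\end{equation}
The last coefficient is $O(1/y)$ for $y\ge1$, and $\Phi(1)$ is bounded. Gronwall's inequality gives (a).

\step{Step 2: The WKB terms.}
Define $g_j(x,\nu)$ by $g_0=\sqrt v$, $2g_0g_1=-(x\partial_x+m)g_0-\nu$, and, for $j\ge1$,
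\[
 2g_0g_{j+1}=-\bigl(x\partial_x+(1-m)\nu\partial_\nu+m-(m+1)j\bigr)g_j-\sum_{l=1}^jg_lg_{j+1-l}.
\]
Thus $g_j=\sum_{l=0}^jg_{jl}(x)\nu^l$, and we write $|g_j|=\sum_l|g_{jl}|$. The functions
\[
 w_j^\pm=(\pm\kappa)^{1-j}y^{m-(m+1)j}g_j(hy,\pm\mu y^{1-m})
\]
satisfy, for either sign,
\begin{equation}\label{eq:rec}
 w_0'+2w_0w_1=-\kappa\mu,\qquad w_j'+\sum_{l=0}^{j+1}w_lw_{j+1-l}=0\quad(j\ge1).
\end{equation}
We claim that, for every integer $n\ge1$,
\begin{equation}\label{eq:g}
 |\partial_x^pg_j|\le C^{j+p+1}j!\,p!\,L_n^p(1+xL_n)^j\qquad(x\in I,\ j+p\le n).
\end{equation}
At a given point $x$, the left side depends only on the $n$-jet of $v$. So we may replace $v$ by its Taylor polynomial of degree $n$ at $x$. Then $g_0$ and $1/g_0$ are bounded and holomorphic on the disc $\{x+ct/L_n:|t|<1\}$. By Cauchy's inequality, $|f|\le(1-|t|)^{-j}$ implies $|\partial_tf|\le e(j+1)(1-|t|)^{-j-1}$ (Nagumo's lemma). Also, $\sum_{l=1}^j(l-1)!(j-l)!\le j!$. Induction now gives, for a large constant $C_1$,
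\[
 |g_j|\le C_1^{2j-1}(j-1)!\,(1+xL_n)^j(1-|t|)^{-j}\qquad(j\ge1).
\]
Cauchy's inequality on $|t|\le1/2$ yields \eqref{eq:g}.

Given functions $\omega^\pm$ with $\omega^+\ne\omega^-$ and primitives $\Theta^\pm$, define their residuals $\mathcal R^\pm$, and a matrix $Z$ with rows $Z^\pm$, by
\begin{equation}\label{eq:PhiZ}
\begin{gathered}
 \mathcal R^\pm=(\omega^\pm)'+(\omega^\pm)^2-\kappa^2y^{2m}v(hy)+\kappa\mu,\\
 \Phi=\sum_\pm e^{\Theta^\pm}\begin{pmatrix}1\\ \omega^\pm\end{pmatrix}Z^\pm.
\end{gathered}
\end{equation}
Variation of constants gives
\begin{equation}\label{eq:Z}
 Z'=\frac1{\omega^+-\omega^-}
 \begin{pmatrix}-\mathcal R^+&-\mathcal R^-e^{\Theta^--\Theta^+}\\
 \mathcal R^+e^{\Theta^+-\Theta^-}&\mathcal R^-\end{pmatrix}Z.
\end{equation}

\step{Step 3: Proof of (b).}
We truncate the WKB series at the variable order
\[
 J(y)=\frac{c_1y^{m+1}}{1+hyL_n},
\]
where $c_1$ is a small constant. Since $n$ is large and good, $h^{1/2}L_n\le1$. Hence, on $[1,b/h]$,
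\[
 \tfrac12c_1y^{m+1/2}\le J(y)\le c_1n,\qquad0\le J'(y)\le Cy^m.
\]
Fix a constant $Y\ge2$ with $J(Y)\ge2$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. On $[Y,b/h]$, set
\[
 \omega^\pm=\sum_{j\ge0}\chi(J(y)-j)\,w_j^\pm,\qquad\Theta^\pm=\int_Y^y\omega^\pm.
\]
By \eqref{eq:g}, $|w_j^\pm|\le Cy^mj!\,(Cc_1/J(y))^j$ for $j\le J(y)+1$. For $c_1$ small, it follows that
\[
 \omega^\pm=w_0^\pm+w_1^\pm+O(y^{-m-1}),\quad
 |\omega^+-\omega^-|\ge cy^m,\quad
 |\mathcal R^\pm|\le Cy^{2m}e^{-J(y)}.
\]
For the last bound, note that by \eqref{eq:rec} the residual involves only products $w_jw_l$ with $j+l>J(y)-1$ and $j,l\le J(y)+1$, and at most one term $\chi'J'w_j$, with $j>J(y)-1$. Therefore the coefficient matrix in \eqref{eq:Z} is bounded by
\begin{equation}\label{eq:coef}
 y^C\exp\bigl(-J(y)+C|\re\kappa|\,y^{m+1}\bigr).
\end{equation}

If $y\le\rho/h$ and $|\re k|\le cW$, then $|\re\kappa|(1+hyL_n)\le2c$. For small $c$, the exponent in \eqref{eq:coef} is thus at most $-J(y)/2$. As $Z(Y)$ is bounded, $Z(\rho/h)$ is bounded on the whole rectangle.

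If $y\ge\rho/h$, then $J(y)\ge c_1H/2$, while $|\re\kappa|y^{m+1}\le|\re k|$. Thus
\[
 Z(b/h)=Z(\rho/h)+O(e^{-cH})\qquad\text{for }|\re k|\le cH.
\]
Finally, integrating $w_0^\pm$ and $w_1^\pm=-w_0'/(2w_0)\mp\mu/(2y^m\sqrt{v(hy)})$ gives
\[
 e^{\Theta^\pm(b/h)}=h^{m/2}X^{\mp1}e^{O(1)}.
\]
We obtain (b) by replacing $Z(b/h)$ with $Z(\rho/h)$ in \eqref{eq:TPhi} and \eqref{eq:PhiZ}. All terms are holomorphic in $(k,E)$, because $J(y)$ does not depend on these variables.

\step{Step 4: Expansion of $Z$ on the imaginary axis.}
Let $k=iR$, so that $\kappa=i$, and regard $h$ and $\mu$ as independent parameters. Everything below is holomorphic in $\mu$. Now $J\ge C$ is an integer, and
\[
 \Lambda=L_{(6m+6)J}\ge2,\qquad\omega^\pm=\sum_{j\le3J}w_j^\pm.
\]
For $j\ge1$, the function $w_j^\pm$ is the sum over $l$ of the terms
\[
 (\pm i)^{1-j}(\pm\mu)^l\,y^{-q}g_{jl}(hy),\qquad q=1+(m+1)(j-1)+(m-1)l.
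\]
Write $g_{jl}(x)=\sum_{p<q}\beta_px^p+x^q\tilde g(x)$. A primitive of $y^{-q}g_{jl}(hy)$ is
\begin{equation}\label{eq:prim}
 y^{1-q}\bigl(G(hy)+\beta_{q-1}(hy)^{q-1}\log y\bigr),
\end{equation}
where
\[
 G(x)=\sum_{p<q-1}\frac{\beta_px^p}{p+1-q}+x^q\int_0^1\tilde g(tx)\,dt.
\]
By \eqref{eq:g} and Taylor's formula,
\begin{equation}\label{eq:G}
 |\beta_{q-1}|+|G^{(p)}|/p!\le\Lambda^{C(j+p)}j!\qquad(p\le J,\ 1\le j\le3J).
\end{equation}
We form $\Theta^\pm$ from these primitives and $\int_0^yw_0^\pm$.

For a large constant $B$, define
\[
 Y=(\Lambda^BJ)^{1/(m+1)},\qquad\delta(y)=\Lambda^{-B}Jy^{-m-2}.
\]
Fix $y\ge Y$ and $0\le h\le b/y$. On functions of $h$, use the submultiplicative seminorm
\[
 \|f\|=\sum_{p=0}^J\frac{\delta(y)^p}{p!}\,|\partial_h^pf(h)|.
\]
Suppose that $|f^{(p)}|/p!\le M\Lambda^{Cp}$ on $I$ for $1\le p\le J$, and let $0\le t\le y$. For $B$ large, the terms with $p\ge1$ in $\|f(ht)\|$ then add up to at most $MJy^{-m-1}\le M\Lambda^{-B}$. We use this three times.

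First, \eqref{eq:g} gives $\|w_j^\pm(y)\|\le Cy^m\Lambda^{-Bj/2}(Y/y)^{(m+1)j}$ for $j\le3J+1$. By \eqref{eq:rec},
\[
 \|\omega^\pm\|\le Cy^m,\quad\|(\omega^+-\omega^-)^{-1}\|\le C,\quad
 \|\mathcal R^\pm\|\le Cy^{2m}(Y/y)^{3(m+1)J}.
\]

Second, $w_0(t)$ is purely imaginary, and the terms with $p\ge1$ in $\|w_0(t)\|$ add up to at most $Ct^mJy^{-m-1}$. The integral of this bound over $[0,y]$ is at most $CJ$. The last coefficient in \eqref{eq:U} has seminorm $O(1/t)$ for $t\ge1$. Gronwall's inequality thus gives $\|\Phi(y)\|\le y^Ce^{CJ}$.

Third, the primitive of $w_1^\pm$ has seminorm at most $C\log y$. By \eqref{eq:G}, those of the later terms contribute at most
\[
 \sum_{j=2}^{3J}\Lambda^{Cj}j!\,y^{-(m+1)(j-1)}\log y\le1,
\]
since $j!\le2(3J)^{j-2}$ and $B$ is large. Together with the estimate for $w_0$, this bounds $\|e^{\Theta^\pm}\|$ and $\|e^{-\Theta^\pm}\|$ by $y^Ce^{CJ}$.

By \eqref{eq:PhiZ} and \eqref{eq:Z}, we conclude that
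\[
 \|Z\|\le y^Ce^{CJ},\qquad\|Z'\|\le y^Ce^{CJ}(Y/y)^{3(m+1)J}.
\]
Now fix $B$, and let $\delta_0=\delta(Y)=\Lambda^{-2B}/Y\le b/Y$. For $p\le J$ and $J\ge C$, we obtain
\[
 \frac{\delta_0^p}{p!}|\partial_h^pZ(Y)|\le\Lambda^{CJ},\qquad
 \frac{\delta_0^p}{p!}|\partial_h^pZ'(y)|\le\Lambda^{CJ}(Y/y)^{J+1}.
\]
In the identity $Z(b/h)=Z(Y)+\int_Y^{b/h}Z'\,dy$, expand $Z(Y)$ and $Z'(y)$ at $h=0$ up to degree $J-1$. Then extend the integrals of the Taylor coefficients to $[Y,\infty)$. For $0<h\le\delta_0$, this shows that
\begin{equation}\label{eq:ZTaylor}
 Z(b/h)=Z_J(h)+O\bigl(\Lambda^{CJ}(h/\delta_0)^J\bigr),
\end{equation}
where $Z_J$ is a polynomial bounded by $\Lambda^{CJ}$ on the complex disc of radius $\delta_0$.

\step{Step 5: Proof of (c).}
On the imaginary axis, $h$ is a constant multiple of $z^{N/(m+1)}$. Likewise, $\mu$ is a constant multiple of $Ez^p$ for an integer $p\ge0$, and $p>0$ if $m<m_*$. By \eqref{eq:prim}, the values at $y=b/h$ of
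\[
 h^m\omega^\pm\qquad\text{and}\qquad\Theta^\pm\mp(sk-\alpha E\log k)-\frac m2\log h
\]
are therefore polynomials in $(z,\zeta)$. Their terms coming from $w_j^\pm$ with $j\ge2$ have degree at least $N(j-1)$, and coefficients at most $\Lambda^{Cj}j!\le\Lambda^{Cj}(3J)^{j-1}$. So these polynomials are bounded by $C$ on a polydisc of radius $r=J^{-1/N}\Lambda^{-C}$. Using \eqref{eq:TPhi}, \eqref{eq:PhiZ}, and \eqref{eq:ZTaylor}, we get
\[
 XT=Q_J^++X^2Q_J^-+O\bigl(|k|^C\Lambda^{CJ}(|\zeta|/r)^J\bigr)\qquad(k=iR,\ |\zeta|\le r),
\]
where $Q_J^\pm(z,\zeta;E)$ are holomorphic and bounded by $\Lambda^{CJ}$ on this polydisc.

A convergent series in $(z,\zeta)$ of order $j$ is asymptotic to a nonzero multiple of some $k^{-j/N}(\log k)^l$. The rotating factor $e^{-2isR}$ in $X^2$ prevents cancellation between the two signs. Hence, for a constant integer $C_2$, the homogeneous part $a_j^\pm$ of degree $j$ of $Q_J^\pm$ is the same for all $J\ge j+C_2$. Apply Cauchy's inequalities to $Q^\pm_{j+C_2}$ and $Q^\pm_{J+C_2}$, and take $K$ large enough to absorb the powers of $\Lambda$ into $r_j$ and $r_J$. This gives the bounds on $a_j^\pm$, and \eqref{eq:expansion} on the imaginary axis.

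By (a), the left side of \eqref{eq:expansion} is at most $R^C$ on the half-disc $|k-iR|\le R/2$, $\re k\ge0$, provided that $|\zeta|\le r_J/2$ there. The two-constants theorem now gives \eqref{eq:expansion} in the stated sector, after one more increase of $K$.
\end{proof}

\section{A nonoscillation lemma}\label{sec:nonosc}
Let $|P|<S$. Fix a zero $x_0$ of $V$ and a point $x\in(x_0,x_0+1)$ with $V(x)>0$. Divide $[x_0,x_0+1]$ into half-wells so that $x$ is a division point. Let $T_\nu$ and $X_\nu$, $1\le\nu\le M$, be the corresponding objects of Lemma~\ref{lem:T}, listed from left to right. Write
\[
 \mathcal M=T_M\cdots T_1=T''T',\qquad X_*=X_1\cdots X_M,
\]
where $T'$ and $T''$ are the transfer matrices of $[x_0,x]$ and $[x,x_0+1]$. Define
\[
 D=X_*(\tr\mathcal M-2\cosh kP),\quad G_0=X_*\mathcal M_{12},\quad
 G_1=X_*(e^{-kP}T'_{12}+T''_{12}).
\]

Let $k\ge1$ be real, let $u$ be the Hopf--Cole transform, and put $E(k)=\lambda(k)k^{-2/(m_*+1)}$. Since $u>0$, no nonzero solution of \eqref{eq:Sch} with $\lambda=\lambda(k)$ vanishes twice. In particular, $u$ is determined by its values at $x_0$ and $x_0+1$. Thus, at $E=E(k)$,
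\begin{equation}\label{eq:ratio}
 D=0,\qquad G_0\ne0,\qquad\frac{G_1}{G_0}=k^{(1-\gamma)/2}\frac{u(x)}{u(x_0)},
\end{equation}
with $\gamma$ taken at $x_0$.

Next, for real $k$,
\begin{equation}\label{eq:trace}
 \tr\mathcal M\ge2\cosh kS\qquad\text{if }\lambda\le0.
\end{equation}
Indeed, $\mathcal M$ then has positive entries. Its Perron eigenvector gives a solution whose logarithmic derivative $w$ is positive and periodic, with $w'+w^2\ge k^2V$. Hence $\int_0^1w\ge k^2\int_0^1V/w$, and the Cauchy--Schwarz inequality gives $\int_0^1w\ge kS$.

By \eqref{eq:trace}, $E(k)>0$. Since $u>0$, we also have $\lambda(k)\int\psi^2\le\int(\psi'^2+k^2V\psi^2)$ for all $\psi\in C_c^\infty(\R)$. A bump of width $k^{-1/(m_*+1)}$ at a zero of order $2m_*$ shows that $E(k)\le C$. We choose $\D$ to contain $[0,C]$.

For a large constant $A$, let
\[
 \xi(k)=\re k-A\log|k|-A,\qquad\Omega=\{k:|k|>1,\ \xi(k)>0\}.
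\]
The function $\xi$ is harmonic and vanishes on $\partial\Omega$. We use the following form of the theorems of Phragm\'en and Lindel\"of; see \cite[\S5.6]{Ti}.
\begin{itemize}
\item[(PL)] If a holomorphic function on $\overline\Omega$ has polynomial growth and has finite limits along both ends of $\partial\Omega$, then the two limits are equal, and the function tends to this value as $k\to\infty$ in $\overline\Omega$.
\end{itemize}

The functions $D,G_0,G_1$ are polynomials in the entries of the $X_\nu T_\nu$ and in finitely many \emph{small monomials}
\[
 e^{-\sigma k}k^{\theta E},\qquad\sigma>0,\quad\theta\in\R.
\]
Here we use $|P|<S$. We count the $X_\nu$ among the small monomials. For $A$ large, all of them are $O(1/|k|)$ in $\Omega$. By Lemma~\ref{lem:T}(c) with a fixed large $J$, the matrix $X_\nu T_\nu$ tends to its leading term $a^+_{\nu,0}(E)$ along the upper end of $\partial\Omega$. By conjugation, it also has a limit along the lower end. Lemma~\ref{lem:T}(a), (PL), and Vitali's theorem show that it is bounded and converges in $\overline\Omega$, locally uniformly in $E$. Hence
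\[
 D(k,E)\to D_0(E):=\tr(a^+_{M,0}\cdots a^+_{1,0})\qquad\text{as }k\to\infty\text{ in }\overline\Omega.
\]
By \eqref{eq:trace}, $D_0(0)\ge1$, so the zeros of $D_0$ are isolated. Every limit point of the continuous function $E(k)$ is such a zero. Thus $E(k)$ converges to a real zero $E_*$.

Let $\Gamma$ be a circle centered at $E_*$, so small that $D_0$ has no other zero on or inside it. Increase $A$ so that $|D|\ge c$ on $\overline\Omega\times\Gamma$. Let $\mathcal F$ be the real algebra generated by the functions
\[
 k\mapsto\frac1{2\pi i}\oint_\Gamma E^j\frac GD\,dE,\qquad j\ge0,\quad G\in\{1,G_0,G_1\}.
\]
Its elements are bounded and holomorphic on $\overline\Omega$, and real for real $k$.

\begin{lemma}[Nonoscillation]\label{lem:nonosc}
If $f\in\mathcal F$ and $f\not\equiv0$, there are real numbers $c_0\ne0$, $\sigma$, $\beta$, and an integer $l\ge0$ such that
\[
 f(k)=(c_0+o(1))\,e^{-\sigma k}k^\beta(\log k)^l\qquad\text{as }k\to+\infty.
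\]
\end{lemma}

\begin{proof}
We may assume that $|f|\le1$. Define
\[
 \tau=\inf_\Omega\frac{-\log|f|}\xi,\qquad g=e^{\tau(k-A\log k-A)}f,\qquad
 \eta(R)=\inf_{\Omega\cap\{|k|\le R\}}\frac{-\log|g|}\xi.
\]
Then $0\le\tau<\infty$ and $|g|\le1$. The function $\eta$ is nonincreasing, and $\eta(R)\to0$ as $R\to\infty$.

\step{Step 1: The formal expansion of $f$.}
Let $k\in\Omega$ be large. Suppose that, for $E\in\Gamma$ and some matrices $a=(a_\nu^\pm)$,
\[
 X_\nu T_\nu=a_\nu^++X_\nu^2a_\nu^-+O(\delta),\qquad|a_\nu^\pm|\le C,\qquad|\Delta|\ge c,
\]
where $\Delta:=\tr(a_M^+\cdots a_1^+)$. Expanding $G/D$ in powers of the small monomials gives
\begin{equation}\label{eq:f}
 f=\sum_{\sigma\in\Sigma}e^{-\sigma k}f_\sigma[a]+O\bigl(\delta+|k|^Ce^{-\tau'\re k}\bigr).
\end{equation}
Here $\Sigma\subset[0,\tau]$ is a fixed finite set, and $\tau'>\tau$. Each $f_\sigma[a]$ is a fixed polynomial in finitely many integrals
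\[
 \oint_\Gamma k^{\theta E}\,\Pi(E,a,1/\Delta)\,dE,
\]
with $\theta\in\R$ and $\Pi$ a polynomial. In particular, $|f_\sigma[a]|\le|k|^C$.

Take for $a$ the truncated sums in Lemma~\ref{lem:T}(c), denoted by $a^J$. Since $r_j\ge r_J$ for $j<J$, they are close to their constant terms on the polydisc of radius $cr_J$. So $\Pi(E,a^J,1/\Delta)$ is bounded and holomorphic there for $E\in\Gamma$. Its homogeneous part of degree $j$ in $(z,\zeta)$ does not depend on $J>j$, and is meromorphic in $E$ with no pole inside $\Gamma$ other than $E_*$. By the residue theorem, this part contributes $k^{\theta E_*-j/N}$ times a polynomial in $\log k$. The size of this contribution is at most $|k|^C(C|\zeta|/r_J)^j$.

Multiplying out, we obtain a formal series $\hat f_\sigma$ in the monomials $k^\beta(\log k)^l$, with real exponents $\beta$ tending to $-\infty$. If $\hat f_\sigma\ne0$, then $f_\sigma[a^J]$ is asymptotic to its leading term for every fixed large $J$. If $\hat f_\sigma=0$, then all products with $\beta>C-J/N$ cancel exactly, and the remaining ones have total degree at least $J-C$. In that case,
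\begin{equation}\label{eq:flat}
 |f_\sigma[a^J]|\le|k|^C(C|\zeta|/r_J)^{J-C}\qquad\text{for }|\zeta|\le cr_J.
\end{equation}

\step{Step 2: The case of a nonzero expansion.}
Suppose that $\hat f_\sigma\ne0$ for some $\sigma\in\Sigma$. Take the least such $\sigma$, with leading term $c_0k^\beta(\log k)^l$. Define $\Omega'$ like $\Omega$, with a larger constant $A'$. On $\partial\Omega'$ we have $|e^{-k}|=(e|k|)^{-A'}$. Choose first $A'$ and then $J$ large. By \eqref{eq:expansion}, \eqref{eq:f}, and \eqref{eq:flat},
\[
 e^{\sigma k}k^{-\beta}(\log k)^{-l}f(k)\to c_0
\]
along the upper end of $\partial\Omega'$. The limit along the lower end is $\overline{c_0}$. This function has polynomial growth, since $\sigma\le\tau$ and $|g|\le1$. So (PL) proves the lemma.

From now on, we assume that $\hat f_\sigma=0$ for all $\sigma\in\Sigma$, and we derive a contradiction.

\step{Step 3: A first lower bound for $\eta$.}
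We need a harmonic measure estimate. Let $R$ be large, and let $U\ge0$ be superharmonic in $\Omega\cap\{|k|<3R\}$. Suppose that $U\ge U_0$ on a segment
\[
 I_{t,R}=\{\re k=t,\ \tfrac54R\le\im k\le\tfrac74R\}\subset\Omega,\qquad t\le R/10.
\]
Then
\begin{equation}\label{eq:HM}
 U\ge cU_0\,\xi/R\qquad\text{in }\Omega\cap\{|k|\le R/2\}.
\end{equation}
Indeed, the half-disc to the right of $I_{t,R}$ lies in $\Omega$. The minimum principle in it gives $U\ge cU_0$ on the disc of radius $R/20$ centered at $t+R/8+3iR/2$. Compare $U$ with the harmonic measure of this disc in $\Omega\cap\{|k|<3R\}$. After scaling by $1/R$, the curve $\partial\Omega$ converges in $C^2$ to the imaginary axis away from the origin. Also, $|\nabla\xi|\le2$. Harnack's inequality and Hopf's lemma therefore give \eqref{eq:HM} on $|k|=R/2$. The minimum principle extends it to $|k|\le R/2$.

Let $n$ be large and good, let $R=nL_n$, and put $J=\lfloor nL_n^{-B}\rfloor$ with $B=N(K+2)$. Then $KJ\le n$ and $J\gg\log R$. For $|k|$ comparable to $R$,
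\[
 |\zeta|/r_J\le C(J/R)^{1/N}L_n^K\log R\le C/L_n\to0.
\]
By \eqref{eq:expansion}, \eqref{eq:f}, and \eqref{eq:flat}, $|f|\le R^Ce^{-J}$ on $I_{t,6R}$ with $t=J/\tau'$. As $\tau<\tau'$, we get $|g|\le e^{-cJ}$ there. Now \eqref{eq:HM}, with $U=-\log|g|$ and $6R$ in place of $R$, gives
\begin{equation}\label{eq:start}
 \eta(3R)\ge cJ/R\ge L_n^{-B-2}.
\end{equation}

\step{Step 4: Approximate continuation across the imaginary axis.}
Keep $n$ and $R$, and write $\eta_0=\eta(3R)$. Put
\[
 \vartheta=\frac1{B+2+m_*},\qquad\rho=\eta_0^\vartheta.
\]
Then $\rho\ge1/L_n$ by \eqref{eq:start}, and $\rho\to0$ as $n\to\infty$. So Lemma~\ref{lem:T}(b) applies, and
\begin{equation}\label{eq:scales}
 \log R\ll\eta_0W\le H\ll W\le R.
\end{equation}
Take $a=\tilde a$ in Step 1. On the line $\re k=cH$, we have $\Delta=D_0+o(1)$. Since $\Delta$ is bounded on the rectangle of Lemma~\ref{lem:T}(b), Cauchy's inequality gives $|\partial_k\Delta|\le C/W$ on a smaller rectangle. Thus $|\Delta|\ge c$ for $E\in\Gamma$ and
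\[
 |\re k|\le cW,\qquad|\im k-\tfrac32R|\le\tfrac25R.
\]
The functions $f_\sigma=f_\sigma[\tilde a]$ are holomorphic and bounded by $R^C$ there.

Let $Q(t)=\{|\re k|\le t,\ |\im k-\frac32R|\le\frac13R\}$. For a small constant $c_2$, \eqref{eq:f} reads
\begin{equation}\label{eq:f2}
 f=\sum_\sigma e^{-\sigma k}f_\sigma+O(R^Ce^{-\tau'\re k})\qquad\text{in }\Omega\cap Q(c_2H).
\end{equation}
Suppose that the least $\sigma$ in the sum is smaller than $\tau$. Since $|f|\le R^Ce^{-\tau\re k}$, we get $|f_\sigma|\le R^Ce^{-c\re k}$ in this set. In particular, $|f_\sigma|\le e^{-cH}$ on the part where $\re k\ge c_2H/2$. The three-circles theorem, on discs of radius comparable to $H$, extends this bound to all of $Q(c_2H)$ with a smaller $c$. After decreasing $c_2$, we can move this term into the error in \eqref{eq:f2}.

Repeating this finitely many times removes every $\sigma<\tau$. Put $t=c_2H$ and $g_1=(ek)^{-\tau A}f_\tau$, with $g_1=0$ if $\tau\notin\Sigma$. We have shown that
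\begin{equation}\label{eq:gg1}
 |g-g_1|\le e^{-cH}\qquad\text{in }Q(t)\cap\{\re k\ge t/2\}.
\end{equation}

\step{Step 5: The gain at one scale.}
Let $\chi$ be a smooth function of $\re k$, equal to $0$ for $\re k\le t/2$ and to $1$ for $\re k\ge t$, with $|\chi|,|\chi'|\le1$. Fix $k_1\in I_{t,R}$, and consider the disc of radius $c_3W$ about $k_1$, with $c_3$ small. On this disc,
\[
 g_2=\chi g+(1-\chi)g_1
\]
satisfies $|g_2|\le R^C$ and, by \eqref{eq:gg1}, $|\bar\partial g_2|\le e^{-cH}$. Subtracting the Cauchy transform of $\bar\partial g_2$, we get a holomorphic function $g_3$ with $|g_3-g_2|\le e^{-cH}$.

On the third of the boundary circle where $\re(k-k_1)\ge c_3W/2$, we have
\[
 |g_2|=|g|\le e^{-\eta_0\xi}\le e^{-c\eta_0W}.
\]
The mean value inequality for $\log|g_3|$ and \eqref{eq:scales} give $|g(k_1)|\le e^{-c\eta_0W}$. On the other hand, $\eta_0\xi(k_1)\le\eta_0H\ll\eta_0W$. So the function $U=-\log|g|-\eta_0\xi$ is at least $c\eta_0W$ on $I_{t,R}$. It is superharmonic and nonnegative in $\Omega\cap\{|k|<3R\}$. By \eqref{eq:HM},
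\[
 \eta(R/2)\ge\eta_0+\frac{c\eta_0W}R=\eta_0\Bigl(1+\frac c{\rho L_n}\Bigr).
\]
Raise this to the power $\vartheta$, and recall that $\eta_0^\vartheta=\rho\ge1/L_n$. We obtain
\[
 \eta(nL_n/2)^\vartheta-\eta(3nL_n)^\vartheta\ge\frac c{L_n}\qquad\text{for all large good }n.
\]
The number $nL_n$ at least doubles when $n$ doubles. Hence each point lies in at most three of the intervals $[nL_n/2,3nL_n]$. As $\eta$ is nonnegative and nonincreasing, the left sides have a finite sum. This contradicts \eqref{eq:good}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $P=0$. We work with smooth even potentials $V\ge0$ that vanish exactly at $0$ and $1/2$, and we take $F=-V/2$. Put $s(x)=\int_0^x\sqrt V$ and $s_*=s(1/2)$. By the representation formula for \eqref{eq:cell} (see \cite{Tran}), its viscosity solutions are exactly the functions
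\[
 \phi_t(x)=\min\{s(|x|),\ t+s_*-s(|x|)\}\quad(|x|\le1/2),\qquad|t|\le s_*.
\]
Note that $\phi_t(1/2)=t$.

\step{Step 1: The bump nearest to the wells decides.}
Let $\tilde V(x)=V(1/2-x)$ and $0<\ell<1/4$. Suppose that $V\ge\tilde V$ and $V\not\equiv\tilde V$ on $[0,\ell]$. We claim that
\begin{equation}\label{eq:flea}
 \limsup_{\ep\to0}\phi^\ep(1/2)\le-s_*+2s(\ell).
\end{equation}
The Hopf--Cole transform $u$ is even and periodic, so $u'(0)=u'(1/2)=0$. With $\tilde u(x)=u(1/2-x)$,
\[
 (u'\tilde u-u\tilde u')'=k^2(V-\tilde V)u\tilde u\ge0\qquad\text{on }[0,\ell].
\]
Hence $u/\tilde u$ is nondecreasing on $[0,\ell]$. Every limit point $\phi_t$ therefore satisfies
\[
 \phi_t(\ell)\le\phi_t(1/2-\ell)-\phi_t(1/2)\le\int_0^\ell\sqrt{\tilde V}\,dx<s(\ell).
\]
Thus $t+s_*-s(\ell)<s(\ell)$, which proves \eqref{eq:flea}.

\step{Step 2: Alternating bumps.}
Let
\[
 \|\beta\|_L=\|\beta\|_{L^\infty}+\sup_{p\ge1}\frac{\|\beta^{(p)}\|_{L^\infty}}{(2pL_p)^p}.
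\]
Every interval supports a nonzero smooth $\beta\ge0$ with $\|\beta\|_L<\infty$. Indeed, given $d_0\ge d_1\ge\dots>0$ with finite sum $d$, \cite[Theorem 1.3.5]{H} provides $\beta\ge0$ of integral one, supported in $[0,d]$, with $|\beta^{(p)}|\le2^p/(d_0\cdots d_p)$. Take $d_p=\min\{d_0,1/(pL_p)\}$. Since \eqref{eq:QA} fails, $d\to0$ as $d_0\to0$.

Put $\ell_j=4^{-j-1}$, $V_0=\sin^2(2\pi x)$, and $V_j=V_{j-1}+\beta_j$. Here $\beta_j\ge0$ is a nonzero even function on $\T$ with $\|\beta_j\|_L\le2^{-j}$. It is supported at distance between $\ell_j/2$ and $\ell_j$ from $0$ if $j$ is odd, and from $1/2$ if $j$ is even.

On $[0,\ell_j]$, only $\beta_j$ contributes to $V_j-\tilde V_j$. Apply Step 1 to $V_j$, exchanging the two wells if $j$ is even. Since $V_j\le2$, we find $\ep_j<1/j$ such that
\begin{equation}\label{eq:alt}
 (-1)^j\phi^{\ep_j}(1/2)>s_*-3\ell_j
\end{equation}
for the potential $V_j$. With $\ep_j$ fixed, this strict inequality is stable under uniformly small changes of the potential. We choose each $\beta_j$ so small that the earlier inequalities remain valid for $V=\lim_jV_j$.

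Then $V\in C^L(\T)$. Since $V\ge V_0$, its zeros $0$ and $1/2$ are nondegenerate, and there are no others. By \eqref{eq:alt} and continuity in $\ep$, every $t\in[-s_*,s_*]$ is a limit point of $\phi^\ep(1/2)$. By compactness, every $\phi_t$ is a limit point of $\{\phi^\ep\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose first that $|P|\ge S$. A solution of \eqref{eq:cell} satisfies $|P+\phi'|=\sqrt{V+\bar c}$ almost everywhere, and
\[
 \Bigl|\int_0^1(P+\phi')\,dx\Bigr|=|P|=\int_0^1\sqrt{V+\bar c}\,dx.
\]
So $P+\phi'$ has the sign of $P$. The solution is unique, and $\phi^\ep$ converges to it.

Now let $|P|<S$, and use the setting of Section~\ref{sec:nonosc}. Let $q$ be the multiplicity of the zero $E_*$ of $D_0$. For large real $k$, we can write
\[
 D(k,E)=\tilde D(E)\prod_{j=1}^q(E-E_j),
\]
where $E_1=E(k)$, all $E_j$ lie inside $\Gamma$, and $\tilde D$ has no zero on or inside $\Gamma$. For any holomorphic $G$,
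\[
 \det\Bigl(\frac1{2\pi i}\oint_\Gamma E^{l+l'}\frac GD\,dE\Bigr)_{0\le l,l'<q}
 =(-1)^{q(q-1)/2}\prod_{j=1}^q\frac{G(E_j)}{\tilde D(E_j)}.
\]
For distinct $E_j$ this follows from the residue theorem and Vandermonde's formula, and the general case follows by continuity.

Take $G=t+G_1-YG_0$, where $t$ and $Y$ are indeterminates. The determinant equals $\sum_{p,l}f_{p,l}(k)t^pY^l$ with $f_{p,l}\in\mathcal F$, and the coefficient of $t^q$ is nonzero. Let $p$ be the least index such that $f_{p,l}\not\equiv0$ for some $l$. By Lemma~\ref{lem:nonosc}, the determinant vanishes to order exactly $p$ in $t$ for all large $k$. The product formula then shows that $\sum_lf_{p,l}(k)Y^l$ is a nonzero multiple of the product of those polynomials $G_1(E_j)-YG_0(E_j)$ that are not identically zero. By \eqref{eq:ratio}, the one with $j=1$ is among them. Hence
\begin{equation}\label{eq:poly}
 \sum_lf_{p,l}(k)\,Y(k)^l=0,\qquad Y(k):=k^{(1-\gamma)/2}\frac{u(x)}{u(x_0)}>0.
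\end{equation}

For each nonzero coefficient, Lemma~\ref{lem:nonosc} gives a finite limit $k^{-1}\log|f_{p,l}|\to-\sigma_l$. The function
\[
 k^{-1}\log Y(k)=\phi^\ep(x_0)-\phi^\ep(x)-P(x-x_0)+o(1)
\]
is bounded and continuous. If $y$ is one of its limit points, then two of the numbers $ly-\sigma_l$ are equal, since otherwise one term would dominate in \eqref{eq:poly}. The set of limit points is therefore finite. It is also connected, so it is a single point.

Thus $\phi^\ep(x)-\phi^\ep(x_0)$ converges whenever $V(x)>0$. These points are dense and $\{\phi^\ep\}$ is equi-Lipschitz, so the convergence is uniform on $\T$. Since $\phi^\ep(0)=0$, the family $\{\phi^\ep\}$ converges in $C(\T)$.
\end{proof}

\begin{remark}[Higher dimensions]
Let $F$ be as in Theorem~\ref{thm:main}(i). On $\T^d$, the ergodic problem with potential $F(x_1)+\sum_{j=2}^d\cos(2\pi x_j)$ separates. So every non-quasianalytic class $C^L$ contains, in every dimension, a counterexample with exactly two maximum points, both nondegenerate. The proof of (ii) is one-dimensional, and we make no claim about quasianalytic potentials for $d\ge2$.
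\end{remark}

We end by returning to the setting of \cite{JKM}.

\begin{corollary}[Physical solutions of the Burgers equation]
Let $v^\ep$ be the periodic solution of $vv_x-\ep v_{xx}=-F'$ with mean $P$. Then $v^\ep$ converges in $L^1(\T)$ as $\ep\to0$ for all $F\in C^L(\T)$ and all $P\in\R$ if and only if $C^L(\T)$ is quasianalytic.
\end{corollary}

\begin{proof}
Since $v^\ep=P+\phi^\ep_x$, convergence of $v^\ep$ in $L^1$ implies uniform convergence of $\phi^\ep$. For the converse, differentiate \eqref{eq:HJ} twice. At a maximum point of $\phi^\ep_{xx}$, we get $(\phi^\ep_{xx})^2\le\|F''\|_{L^\infty}$. The $\phi^\ep$ are thus uniformly semiconcave, so their uniform convergence implies that the bounded functions $\phi^\ep_x$ converge almost everywhere. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} N. Anantharaman, \emph{On the zero-temperature or vanishing viscosity limit for certain Markov processes arising from Lagrangian dynamics}, J. Eur. Math. Soc. 6 (2004), 207--276.

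\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla, H. S\'anchez-Morgado, \emph{Physical solutions of the Hamilton--Jacobi equation}, Discrete Contin. Dyn. Syst. Ser. B 5 (2005), 513--528.

\bibitem{Bang} T. Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. 1 (1953), 137--152.

\bibitem{vER} A. C. D. van Enter, W. M. Ruszel, \emph{Chaotic temperature dependence at zero temperature}, J. Stat. Phys. 127 (2007), 567--573.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Il} Yu. S. Ilyashenko, \emph{Finiteness Theorems for Limit Cycles}, Transl. Math. Monogr. 94, Amer. Math. Soc., 1991.

\bibitem{ISM} R. Iturriaga, H. S\'anchez-Morgado, \emph{On the vanishing viscosity for mechanical Hamilton--Jacobi equation}, arXiv:2612.48298.

\bibitem{JKM} H. R. Jauslin, H. O. Kreiss, J. Moser, \emph{On the forced Burgers equation with periodic boundary conditions}, Proc. Sympos. Pure Math. 65, Amer. Math. Soc., 1999, 133--153.

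\bibitem{JMS} G. Jona-Lasinio, F. Martinelli, E. Scoppola, \emph{New approach to the semiclassical limit of quantum mechanics I}, Comm. Math. Phys. 80 (1981), 223--254.

\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, \emph{Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems}, arXiv:2605.10478.

\bibitem{MNT} H. Mitake, P. Ni, H. V. Tran, \emph{Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations}, arXiv:2609.24009.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Simon} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues IV. The flea on the elephant}, J. Funct. Anal. 63 (1985), 123--136.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Tran} H. V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Grad. Stud. Math. 213, Amer. Math. Soc., 2021.

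\end{thebibliography}

\end{document}
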